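\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\w}[1]{\langle y\rangle^{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Weak in Space, One-Sided Prodi-Serrin Criteria for the Pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Preliminary}

This paper concerns the unforced Navier-Stokes system in $\R^3$,
\begin{align}
\partial_t u+\nabla\cdot(u\otimes u)+\nabla P-\triangle u&=0\label{NSE}\\
\nabla\cdot u&=0,\notag
\end{align}
with initial data in $L^2(\R^3)$. The pressure is normalized by $P=\sum_{i,j}R_iR_j(u_iu_j)$, where the $R_i$ are the Riesz transforms. The head (or Bernoulli) pressure is
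\[
H=P+\tfrac12|u|^2 .
\]
We write $H_+=\max(H,0)$ and $P_-=\max(-P,0)$. Leray \cite{Leray} constructed global weak solutions and showed that a smooth solution can only break down by becoming unbounded. By a Leray-Hopf solution we mean one which, like his, satisfies the energy inequality from almost every initial time.

Prodi \cite{Prodi}, Serrin \cite{Serrin} and Lady{\v{z}}enskaja \cite{Lad} obtained uniqueness and regularity from scale invariant integrability of $u$. For the pressure the corresponding classes are $L^p((0,T);L^q(\R^3))$ with
\begin{equation}
\frac2p+\frac3q=2,\qquad 1\le p<\infty,\qquad \frac32<q\le\infty.\label{pq}
\end{equation}
Chae and Lee \cite{CL} proved regularity from such a bound on $P$ when $\frac2p+\frac3q<2$, and Berselli and Galdi \cite{BG} reached the line (\ref{pq}). There are versions in Lorentz spaces \cite{Suzuki}, \cite{JWW} and with logarithmic factors \cite{FJNZ}. All of these restrict the pressure from both sides.

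Seregin and \v{S}ver\'ak \cite{SS} discovered that one side can be enough. They proved regularity if either $H_+$ or $P_-$ is bounded. More generally, it may be dominated by a function $g$ whose potentials $\int_{B(x_0,R)}g(x,t)|x-x_0|^{-1}dx$ are bounded in $(x_0,t)$ and left continuous in $t$. This hypothesis is uniform in time, because their estimate of the scaled energy is made separately at each instant. Ne\v{c}as and Neustupa \cite{NN} allowed $P_-$ to lie in a Prodi-Serrin class, at the cost of an additional integrability assumption on the velocity. This leaves the question whether a one-sided bound in the classes (\ref{pq}) is sufficient by itself. To our knowledge it has been open for every finite $p$, both for $H_+$ and for $P_-$.

We answer the question for the head pressure on the whole line (\ref{pq}), and in a slightly supercritical class. For $P_-$ we obtain a scale invariant criterion with a Lorentz norm in time. With $f^*$ the decreasing rearrangement of $f$, the norms in question are
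\[
\|g\|_{L^{q,\infty}}=\sup_{\alpha>0}\alpha\,|\{|g|>\alpha\}|^{\frac1q},\qquad
\|f\|_{L^{p,r}}^r=\int_0^\infty\big(s^{\frac1p}f^*(s)\big)^r\,\frac{ds}{s},
\]
and $L^{\infty,\infty}=L^\infty$. Our main results are the following two theorems.

\begin{theorem}\label{mainH}
Let $p,q$ satisfy (\ref{pq}) and let $u$ be a Leray-Hopf solution of (\ref{NSE}) on $\R^3\times(0,T)$, $T<\infty$. If
\begin{equation}
\int_0^T\frac{\|H_+(t)\|^p_{L^{q,\infty}(\R^3)}}{\log\big(e+\log(e+\|u(t)\|_{L^\infty(\R^3)})\big)}\,dt<\infty,\label{hypH}
\end{equation}
then $u\in L^\infty(\R^3\times(\lambda,T))$ for every $\lambda>0$.
\end{theorem}

\begin{theorem}\label{mainP}
If $p>1$, the same conclusion holds when (\ref{hypH}) is replaced by
\begin{equation}
P_-\in L^{p,\frac p2}\big((0,T);L^{q,\infty}(\R^3)\big).\label{hypP}
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{mainH} applies whenever $H_+\in L^p((0,T);L^q(\R^3))$. For instance, at a first singular time $T$ one must have
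\[
\int_0^T\sup_x\big(P+\tfrac12|u|^2\big)\,dt=\infty.
\]
Theorem \ref{mainP} applies whenever $P_-\in L^r((0,T);L^q(\R^3))$ with $\frac2r+\frac3q<2$ and $q<\infty$. It does not reach the Lebesgue classes with $\frac2r+\frac3q=2$, and for $P_-$ we leave that case open. A similar gap exists for criteria on one velocity component, see \cite{CW}, \cite{WWZ}. We also do not treat the endpoint $p=\infty$, to which the potential condition of \cite{SS} belongs.
\end{remark}

The weak norms in space and the logarithmic improvement follow Bjorland and Vasseur \cite{BV}, who built on Chan and Vasseur \cite{CV}. They work at unit scale, where a weak norm is as good as a strong one. They then choose the scale according to the size of the solution, so that the resulting inequality is linear in the unknown. A Gronwall argument closes the estimate and has room for a logarithm.

A one-sided bound on the pressure does not make the velocity small at any scale, so we estimate a different unknown, the critical Morrey norm of $u$, and we let the scale move. We follow the energy in a ball whose radius $\rho(t)$ shrinks, with $-\frac{d}{dt}\rho^2$ proportional to the bound $L$ that we wish to propagate. By the equation for the pressure, shrinking the ball removes an amount of scaled energy that controls the radial velocity and $|H|$, up to an error involving $H_+$. The nonlinear energy flux into the ball is the product of the radial velocity and $H$, so it can be absorbed, and what remains is linear in $L$. Weighted identities for the pressure of the kind we use are due to \cite{SS} and, for stationary flows, to Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR}. The new step is to couple them to the energy flux through the moving scale.

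The rest of this section collects lemmas on weak spaces and the identities for the local energy. Section two bounds first the Morrey norm and then $\|u\|_{L^\infty}$. Section three contains the Gronwall argument and the proofs of the theorems. The appendix derives a one-sided criterion involving $\partial_tP$.

\subsection{Weak $L^p$ and Morrey Spaces}

Let $\langle y\rangle=(1+|y|^2)^{1/2}$ and $B_R=B(0,R)$. Constants $C,c>0$ depend at most on $p$ and $q$, and integrals with no indicated domain are over $\R^3$. We will use that
\begin{equation}
c\w{-5}\le\sum_{j\ge0}2^{-5j}\chi_{B_{2^j}}(y)\le C\w{-5}.\label{dyadic}
\end{equation}

\begin{lemma}\label{weaklemma}
If $1<q\le\infty$ then $\int|g|\w{-5}\le C\|g\|_{L^{q,\infty}}$.
\end{lemma}
\begin{proof}
The case $q=\infty$ is clear. For $q<\infty$ and $R\ge1$,
\[
\int_{B_R}|g|\le\int_0^\infty\min\big(|B_R|,\ \alpha^{-q}\|g\|^q_{L^{q,\infty}}\big)\,d\alpha\le CR^3\|g\|_{L^{q,\infty}}.
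\]
Now sum using (\ref{dyadic}).
\end{proof}

The next lemma is a known type of interpolation inequality. We prove it by Hedberg's argument \cite{Hedberg}.

\begin{lemma}\label{interp}
Let $v\in W^{1,2}(\R^3)$ be smooth, with $\int_{B(y,r)}|v|^2\le Lr$ for all $y\in\R^3$ and $r\le1$. Then
\[
\int|v|^4\w{-5}\le CL\int\big(|\nabla v|^2+|v|^2\big)\w{-5}.
\]
\end{lemma}
\begin{proof}
Let $G(y)$ be the supremum of the averages of $|\nabla v|$ over $B(y,r)$, $r\le1$. Comparing $v(y)$ with its average over $B(y,r)$ gives
\[
|v(y)|\le CrG(y)+CL^{1/2}r^{-1},\qquad 0<r\le1.
\]
If $G(y)\ge L^{1/2}$ take $r^2=L^{1/2}/G(y)$, which yields $|v|^4\le CLG^2$. Otherwise take $r=1$, which yields $|v|^4\le CL|v|^2$. The weight $\w{-5}$ is comparable to a constant on each ball of radius $2$. The maximal theorem, applied on a cover by unit balls, therefore gives $\int G^2\w{-5}\le C\int|\nabla v|^2\w{-5}$.
\end{proof}

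The last lemma is needed only for Theorem \ref{mainP}.

\begin{lemma}\label{envelope}
Let $1<p<\infty$, $0\le f\in L^{p,p/2}(\R)$ and $\eta=\|f\|_{L^{p,p/2}}^{p/2}$. There is a locally Lipschitz function $h\ge0$ on $(0,\infty)$ such that
\begin{itemize}
\item $\int_If\le s^{1-\frac1p}h(s)^{\frac2p}$ for every interval $I$ of length $s$,
\item $-\frac{p-1}2h\le sh'\le\frac12h$ almost everywhere,
\item $\int_0^\infty h(s)\frac{ds}s\le C\eta$, and $\sum_{j\in\mathbb Z}h(2^js)\le C\eta$ for every $s>0$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\Phi(s)=\int_0^sf^*$ and $h(s)=(s^{\frac1p-1}\Phi(s))^{p/2}$. The first property is immediate. The second follows from $0\le s\Phi'\le\Phi$, and it shows that $h$ varies by a bounded factor on each interval $[s,2s]$. For the third it is thus enough to bound $\sum_kh(2^k)$. With $\alpha_j=2^{j/p}f^*(2^j)$ we have
\[
h(2^k)^{\frac2p}\le\sum_{j<k}2^{-(k-j)(1-\frac1p)}\alpha_j .
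\]
Convolution with a decaying geometric sequence is bounded on $\ell^r$ for every $r>0$. Hence $\sum_kh(2^k)\le C\sum_j\alpha_j^{p/2}\le C\eta$.
\end{proof}

\subsection{Local Energy Flux Identities}

Except in the last paragraph of Section 3, we work with smooth solutions.

\begin{assumption}\label{ass}
The function $u$ is a nonzero solution of (\ref{NSE}) belonging to $C^1([0,T);W^{k,2}(\R^3))$ for every $k$.
\end{assumption}

Define the scaled local energy and its supremum by
\[
E(x_0,\rho,t)=\int\frac{\rho^2|u(x,t)|^2}{(\rho^2+|x-x_0|^2)^{3/2}}\,dx,\qquad K(t)=\sup_{x_0\in\R^3,\ \rho>0}E(x_0,\rho,t).
\]
Then $\int_{B(x_0,\rho)}|u|^2\le3\rho E$. H\"older's inequality gives $K(t)\le C\|u(t)\|_{L^3}^2$. Since $K^{1/2}$ is a norm of $u(t)$, it follows that $K$ is continuous on $[0,T)$.

Given $(x_0,\rho,t)$, we pass to unit scale by setting
\[
v(y)=\rho\,u(x_0+\rho y,t),\quad \pi(y)=\rho^2P(x_0+\rho y,t),\quad\theta=\pi+\tfrac12|v|^2,
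\]
and we introduce
\begin{align*}
I_m&=\int|v|^2\w{-m}, & S_H&=\int\big((y\cdot v)^2+|\theta|\big)\w{-5},\\
D&=\int|\nabla v|^2\w{-3}, & S_P&=\int\big(|y\times v|^2+|\pi|\big)\w{-5}.
\end{align*}
In this notation $E=I_3$.

\begin{proposition}\label{identities}
At every $(x_0,\rho,t)$,
\begin{align}
\rho\,\partial_\rho E&=6S_H-12\int\theta_+\w{-5}=3S_P-6\int\pi_-\w{-5},\label{scale}\\
\rho^2\partial_tE&=-2D+6I_5-15I_7-6\int\theta\,(y\cdot v)\w{-5}.\label{energy}
\end{align}
Moreover
\begin{align}
6I_5-15I_7&\le-4E+42S_H,\label{dampH}\\
E&\le C\big(S_P+\sqrt{S_PD}\big).\label{dampP}
\end{align}
\end{proposition}
\begin{proof}
For $m\ge3$ the field $y\w{-m}$ is the gradient of a multiple of $\w{2-m}$, and
\begin{equation}
\nabla\cdot(y\w{-m})=(3-m)\w{-m}+m\w{-m-2}.\label{div}
\end{equation}
Test the equation $-\triangle\pi=\partial_i\partial_j(v_iv_j)$ against $\w{2-m}$. This is justified by a cutoff, because $\pi$ and $v\otimes v$ lie in $L^2$. We obtain
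\begin{equation}
I_m=m\int(y\cdot v)^2\w{-m-2}-\int\pi\,\big[(3-m)\w{-m}+m\w{-m-2}\big].\label{virial}
\end{equation}
For $m=3$ this reads $I_3=3\int((y\cdot v)^2-\pi)\w{-5}$. Substituting either $\pi=\theta-\frac12|v|^2$ or $(y\cdot v)^2=(\w{2}-1)|v|^2-|y\times v|^2$ gives
\begin{equation}
2I_3-3I_5=6\int\big((y\cdot v)^2-\theta\big)\w{-5}=3\int\big(|y\times v|^2+\pi\big)\w{-5}.\label{v3}
\end{equation}
Differentiating the weight shows $\rho\,\partial_\rho E=2I_3-3I_5$, and (\ref{scale}) follows.

Identity (\ref{energy}) is the local energy equality
\[
\partial_t|u|^2+2\nabla\cdot(uH)=\triangle|u|^2-2|\nabla u|^2
\]
at unit scale, integrated against $\w{-3}$. Here we use $\nabla\w{-3}=-3y\w{-5}$ and $\triangle\w{-3}=6\w{-5}-15\w{-7}$.

Next take $m=5$ in (\ref{virial}) and substitute $\pi=\theta-\frac12|v|^2$:
\[
2I_5-\tfrac52I_7=5\int(y\cdot v)^2\w{-7}+\int\theta\,\big[2\w{-5}-5\w{-7}\big]\le5S_H.
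\]
Together with (\ref{v3}) this gives (\ref{dampH}), since
\[
6I_5-15I_7=6\big(2I_5-\tfrac52I_7\big)+2(2I_3-3I_5)-4I_3.
\]

Finally, $\nabla\cdot v=0$ implies $2v+y\cdot\nabla v=-\nabla\times(y\times v)$. Multiply by $v\w{-5}$, integrate by parts on both sides and use (\ref{div}):
\[
\tfrac12I_5\le3I_5-\tfrac52I_7=-\int(y\times v)\cdot\nabla\times(v\w{-5})\le C\sqrt{S_P}\big(\sqrt D+\sqrt{I_5}\big).
\]
Hence $I_5\le C(S_P+\sqrt{S_PD})$. By (\ref{v3}) we have $2E\le3I_5+3S_P$, which proves (\ref{dampP}).
\end{proof}

\section{Local Study}

In this section we bound the growth of $K$ (Proposition \ref{growthprop}) and of $\|u\|_{L^\infty}$ (Proposition \ref{supprop}) over a time interval on which the one-sided norm is small. Fix $p,q$ satisfying (\ref{pq}). The two theorems are treated together, using the following notation for an interval $J\subset[0,T)$:
\begin{align*}
&\text{Case H:} & f(t)&=\|H_+(t)\|_{L^{q,\infty}}, & \eta(J)&=\int_Jf^p\,dt,\\
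&\text{Case P }(p>1)\text{:} & f(t)&=\|P_-(t)\|_{L^{q,\infty}}, & \eta(J)&=\|f\chi_J\|_{L^{p,p/2}}^{p/2}.
\end{align*}
Under Assumption \ref{ass}, $f$ is locally bounded on $[0,T)$.

\subsection{Flux and Pressure Bounds}

We first estimate the cubic term in (\ref{energy}).

\begin{proposition}\label{fluxprop}
If $K(t)\le L$, then at every $(x_0,\rho,t)$
\[
6\Big|\int\theta\,(y\cdot v)\w{-5}\Big|\le D+E+CL\min(S_H,E).
\]
\end{proposition}
\begin{proof}
Let $R\ge1$ and split $v\otimes v$ into its parts inside and outside $B_{2R}$. The pressure generated by the outer part is bounded on $B_R$ by $C\int_{|y|>2R}|v|^2|y|^{-3}\le CE$. For the inner part we use the $L^2$ boundedness of the Riesz transforms. Thus
\[
\int_{B_R}\theta^2\le C\int_{B_{2R}}|v|^4+CR^3E^2.
\]
Sum over $R=2^j$ using (\ref{dyadic}), then apply Lemma \ref{interp} and $E\le L$:
\[
\int\theta^2\w{-5}\le C\int|v|^4\w{-5}+CE^2\le CL(D+E).
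\]
Since $\int(y\cdot v)^2\w{-5}\le\min(S_H,E)$, the claim follows from the Cauchy-Schwarz and Young inequalities.
\end{proof}

Now we let the scale depend on time.

\begin{proposition}\label{odeprop}
Let $L\ge1$ and suppose $K\le L$ on an interval $J$. Let $\rho$ be a positive Lipschitz function on $J$, fix $x_0$, and put
\[
X=-\rho\frac{d\rho}{dt},\qquad m(t)=E(x_0,\rho(t),t).
\]
There are constants $C_1,C_2\ge1$ and $c_2>0$ such that, almost everywhere on $J$,
\begin{align}
\rho^2m'&\le-3m+CX\rho^{\frac2p}f &&\text{in Case H, if }X\ge C_1L,\label{odeH}\\
\rho^2m'&\le\big(C_2L-c_2\sqrt X\big)m+CX\rho^{\frac2p}f &&\text{in Case P, if }X\ge1.\label{odeP}
\end{align}
\end{proposition}
\begin{proof}
By the chain rule, $\rho^2m'=\rho^2\partial_tE-X\rho\,\partial_\rho E$. By Lemma \ref{weaklemma} and scaling, the integral in (\ref{scale}) belonging to the case at hand is at most $C\rho^{2-\frac3q}f=C\rho^{\frac2p}f$.

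In Case H we combine (\ref{scale}), (\ref{energy}), (\ref{dampH}) and Proposition \ref{fluxprop}:
\[
\rho^2m'\le-D-3E+(42+CL-6X)S_H+CX\rho^{\frac2p}f.
\]
The coefficient of $S_H$ is negative when $X\ge C_1L$ and $C_1$ is large.

In Case P we use $6I_5-15I_7\le6E$ in place of (\ref{dampH}) and find
\[
\rho^2m'\le-D-3XS_P+CLE+CX\rho^{\frac2p}f.
\]
For $X\ge1$, inequality (\ref{dampP}) gives $\sqrt X\,E\le C(XS_P+D)$, and (\ref{odeP}) follows.
\end{proof}

\subsection{Control of the Morrey Norm}

The next proposition is the central estimate. The scale is chosen in terms of $L$, in such a way that the error is linear in $L$.

\begin{proposition}\label{decayprop}
There are constants $C_*\ge1$ and $c_*,\eta_*\in(0,1)$ with the following property. Let $L\ge1$ and $J=[t_1,t_2]\subset[0,T)$. Suppose that $K\le L$ on $J$ and $\eta(J)\le\eta_*$. Then for all $x_0\in\R^3$, $r>0$ and $t_*\in(t_1,t_2]$,
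\begin{equation}
E(x_0,r,t_*)\le K(t_1)\min\Big(1,\frac{r^2}{t_*-t_1}\Big)^{c_*/L}+C_*L\,\eta(J)^{\frac1p}.\label{decay}
\end{equation}
\end{proposition}
\begin{proof}
Write $\eta=\eta(J)$ and $\gamma=c_*/L$, and replace $f$ by $f\chi_J$. In each case we will choose an increasing, locally Lipschitz bijection $R$ of $(0,\infty)$ with $R(s)^2\ge s$. We then define $s_*$ by $R(s_*)=r$, and for $t\in[t_1,t_*]$ we set
\[
s=s_*+t_*-t,\qquad\rho(t)=R(s).
\]
Thus $X=\frac12\frac{d}{ds}R^2$, and $s$ ranges over $[s_*,s_1]$ with $s_1=s_*+t_*-t_1$. We regard $f$ as a function of $s$. We will show that
\begin{equation}
\frac{dm}{dt}\le-\frac{\gamma m}s+\frac{G(s)}s,\qquad\text{where}\quad\int_{s_*}^{s_1}\Big(\frac{s_*}s\Big)^\gamma G(s)\,\frac{ds}s\le CL\eta^{\frac1p}.\label{goal}
\end{equation}
Multiplying by $s^{-\gamma}$ and integrating then gives
\[
m(t_*)\le(s_*/s_1)^\gamma\, m(t_1)+CL\eta^{\frac1p}.
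\]
This implies (\ref{decay}), because $s_*\le r^2$ and $m(t_1)\le K(t_1)$.

\medskip\noindent{\bf Case H.} Take $R(s)^2=2C_1Ls$, so that $X=C_1L$. If $c_*\le3/(2C_1)$, then (\ref{odeH}) gives the differential inequality in (\ref{goal}) with $G=C(Ls)^{1/p}f$. With respect to the measure $ds/s$ on $(s_*,\infty)$, the function $s^{1/p}f$ has $L^p$ norm at most $\eta^{1/p}$. The function $(s_*/s)^\gamma$ has $L^{p'}$ norm at most $CL^{1-1/p}$, where $p'$ is the conjugate exponent. H\"older's inequality yields (\ref{goal}).

\medskip\noindent{\bf Case P.} Let $h$ be given by Lemma \ref{envelope}, and take $\eta_*$ so small that $h\le\frac14$. For a constant $\kappa\in(0,\frac14]$ to be fixed below, let
\[
Y(s)=\frac{L^2}{\kappa+Lh(s)},\qquad R(s)^2=2sY(s).
\]
Then $2L\le Y\le L^2/\kappa$ and $-\frac12Y\le sY'\le\frac{p-1}2Y$. Hence $X=Y+sY'$ satisfies $1\le Y/2\le X\le pY$, and $R$ has the required properties. From (\ref{odeP}),
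\[
s\frac{dm}{dt}\le\frac12\Big(\frac{C_2L}{Y}-\frac{c_2}{\sqrt{2Y}}\Big)m+C(sY)^{\frac1p}f.
\]
Here $L/Y=\kappa/L+h$ and $Y^{-1/2}\ge\sqrt\kappa/L$. Fix $\kappa$ so that $C_2\kappa\le\frac12c_2\sqrt{\kappa/2}$, and let $c_*\le\frac14c_2\sqrt{\kappa/2}$. Using $m\le L$, we obtain the differential inequality in (\ref{goal}) with
\[
G=CLh+C(sY)^{\frac1p}f.
\]
The first term contributes at most $CL\eta\le CL\eta^{1/p}$ to the integral in (\ref{goal}).

For the second term let $\sigma_j=2^js_*$. On $[\sigma_j,2\sigma_j]$ we have $Y\le CY(\sigma_j)$, and the integral of $f$ is at most $\sigma_j^{1-1/p}h(\sigma_j)^{2/p}$. Since $Yh^2\le Lh$, the contribution of this term is at most
\[
C\sum_{j\ge0}2^{-j\gamma}\big(Lh(\sigma_j)\big)^{\frac1p}
\le C\Big(\sum_{j\ge0}2^{-j\gamma p'}\Big)^{\frac1{p'}}\Big(L\sum_{j\ge0}h(\sigma_j)\Big)^{\frac1p}\le CL\eta^{\frac1p}.
\]
This proves (\ref{goal}) in Case P.
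\end{proof}

Because the error in (\ref{decay}) is linear in $L$, the smallness needed to propagate a bound on $K$ does not depend on that bound.

\begin{proposition}\label{growthprop}
Let $\eta_0=\min(\eta_*,(4C_*)^{-p})$. If $J=[t_1,t_2]\subset[0,T)$ and $\eta(J)\le\eta_0$, then
\[
1+K(t)\le3\,(1+K(t_1))\qquad\text{for all }t\in J.
\]
\end{proposition}
\begin{proof}
Let $L=2(1+K(t_1))$. If $K\le L$ on $[t_1,t']\subset J$, then (\ref{decay}) gives $K\le K(t_1)+L/4\le3L/4$ on the same interval. Since $K$ is continuous, it follows that $K\le L$ on all of $J$.
\end{proof}

\subsection{Control of $\|u\|_\infty$}

Let $M(t)=\max_{0\le t'\le t}\|u(t')\|_{L^\infty}$. We use the integral form of (\ref{NSE}),
\begin{equation}
u(t)=e^{\tau\triangle}u(t-\tau)+\int_0^\tau O_\sigma*(u\otimes u)(t-\sigma)\,d\sigma,\label{mild}
\end{equation}
whose kernel satisfies Oseen's bound $|O_\sigma(x)|\le C(\sigma+|x|^2)^{-2}$, see \cite{Leray}. In particular $\|O_\sigma\|_{L^1}\le C\sigma^{-1/2}$, which gives Leray's estimate
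\begin{equation}
M(t)\le2M(t_1)\qquad\text{for }0\le t-t_1\le c_0M(t_1)^{-2}.\label{leray}
\end{equation}
It is well known that a small critical Morrey norm implies boundedness, see for example \cite{Kato}. We need the following form of this fact.

\begin{lemma}\label{epsreg}
There is an absolute constant $\eps_0\in(0,1)$ with the following property. Let $0<r^2\le t<T$ and $\|u(t)\|_{L^\infty}=M(t)$. If $E(x,\rho,t')\le\eps_0$ for all $x\in\R^3$, $\rho\le r$ and $t'\in[t-r^2,t]$, then $M(t)\le1/r$.
\end{lemma}
\begin{proof}
Take $\tau=r^2$ in (\ref{mild}) and write $M=M(t)$. By Jensen's inequality the square of the first term at $x$ is at most $Cr^{-2}E(x,r,t-r^2)$. The integrand of the second term is bounded by $CM^2\sigma^{-1/2}$, and also by $C\sigma^{-3/2}E(x,\sqrt\sigma,t-\sigma)$. Therefore
\[
M\le\frac{C\sqrt{\eps_0}}r+C\int_0^\infty\min\big(M^2\sigma^{-\frac12},\eps_0\sigma^{-\frac32}\big)\,d\sigma\le C\sqrt{\eps_0}\Big(\frac1r+M\Big).
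\]
Choose $\eps_0$ so that $C\sqrt{\eps_0}\le\frac12$.
\end{proof}

\begin{proposition}\label{supprop}
Let $\eta_1=\min(\eta_*,(\eps_0/2C_*)^p)$, $L\ge1$ and $J=[t_1,t_2]\subset[0,T)$. If $K\le L$ on $J$ and $\eta(J)\le\eta_1L^{-p}$, then
\[
M(t_2)\le e^{CL^2}M(t_1).
\]
\end{proposition}
\begin{proof}
We may suppose $M(t_2)>2M(t_1)$. Choose $t\in J$ with $\|u(t)\|_{L^\infty}=M(t)=M(t_2)$. By (\ref{leray}), $t-t_1\ge c_0M(t_1)^{-2}$. Set
\[
\delta=\Big(\frac{\eps_0}{2L}\Big)^{L/c_*},\qquad r^2=\frac\delta2(t-t_1).
\]
If $t'\in[t-r^2,t]$ and $\rho\le r$, then $t'-t_1\ge\frac12(t-t_1)$ and so $\rho^2\le\delta(t'-t_1)$. Proposition \ref{decayprop} gives
\[
E(x,\rho,t')\le L\delta^{c_*/L}+\frac{\eps_0}2=\eps_0.
\]
By Lemma \ref{epsreg}, $M(t_2)\le1/r\le C\delta^{-1/2}M(t_1)$. It remains to note that $\log(1/\delta)\le CL^2$.
\end{proof}

\section{Regularity Theorem}

We now chain the estimates of Section 2 over consecutive time intervals. In Case H the intervals can be counted, and this gives an explicit bound.

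\begin{proposition}\label{quantprop}
Let $u$ satisfy Assumption \ref{ass} and let $F(t)=\int_0^t\|H_+(t')\|_{L^{q,\infty}}^p\,dt'$. Then for all $t<T$,
\[
\|u(t)\|_{L^\infty}\le\|u(0)\|_{L^\infty}\exp\Big(C\big(1+\|u(0)\|_{L^3}^2\big)^{p+2}e^{CF(t)}\Big).
\]
\end{proposition}
\begin{proof}
Divide $[0,t]$ into at most $1+F(t)/\eta_0$ intervals with $\eta(J)\le\eta_0$. By Proposition \ref{growthprop}, on $[0,t]$ we have
\[
K\le L:=3^{1+F(t)/\eta_0}(1+K(0)).
\]
Divide $[0,t]$ again, this time into at most $1+L^pF(t)/\eta_1$ intervals with $\eta(J)\le\eta_1L^{-p}$. By Proposition \ref{supprop},
\[
\log\frac{M(t)}{M(0)}\le CL^2\big(1+L^pF(t)\big)\le C(1+K(0))^{p+2}e^{CF(t)}.
\]
Finally, $K(0)\le C\|u(0)\|_{L^3}^2$.
\end{proof}

\begin{theorem}\label{smooththm}
Let $u$ satisfy Assumption \ref{ass} with $T<\infty$. If (\ref{hypH}) holds, or if $p>1$ and (\ref{hypP}) holds, then $u\in L^\infty(\R^3\times(0,T))$.
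\end{theorem}
\begin{proof}
Suppose (\ref{hypH}) holds and call its integrand $b(t)$. By Proposition \ref{quantprop} there is a constant $A$, depending on $p$ and $u(0)$, such that
\[
\log\big(e+\log(e+\|u(t)\|_{L^\infty})\big)\le A\,(1+F(t)),\qquad t<T.
\]
Hence $F'\le Ab\,(1+F)$ almost everywhere. Gronwall's inequality gives
\[
1+F(t)\le\exp\Big(A\int_0^Tb\,dt'\Big).
\]
So $F$ is bounded on $[0,T)$, and by Proposition \ref{quantprop} so is $\|u(t)\|_{L^\infty}$.

Now suppose (\ref{hypP}) holds, and work in Case P. For every interval $J$,
\[
\eta(J)\le\int_0^{|J|}\big(s^{\frac1p}f^*(s)\big)^{\frac p2}\,\frac{ds}s,
\]
and the right side tends to zero with $|J|$. Choose $t_1<T$ with $\eta([t_1,T))\le\eta_0$. Proposition \ref{growthprop} gives $K\le L:=3(1+K(t_1))$ on $[t_1,T)$. Next choose $t_1'\in[t_1,T)$ with $\eta([t_1',T))\le\eta_1L^{-p}$. Proposition \ref{supprop} gives $M(t)\le e^{CL^2}M(t_1')$ for all $t<T$.
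\end{proof}

To deduce Theorems \ref{mainH} and \ref{mainP}, let $u$ be a Leray-Hopf solution and $0<\lambda<T$. Choose $t_0\in(0,\lambda)$ such that $u(t_0)\in W^{1,2}$ and the energy inequality holds from $t_0$. By local existence and weak-strong uniqueness \cite{Leray}, $u$ agrees with the strong solution starting from $u(t_0)$ for as long as both are defined. Let $T^*$ be the maximal time of this strong solution. If $T^*$ is finite, the solution is unbounded as $t\to T^*$. Suppose $T^*\le T$. After a translation in time, Assumption \ref{ass} holds on $[t_0',T^*)$ for any $t_0'\in(t_0,T^*)$, and Theorem \ref{smooththm} gives a contradiction. Thus $T^*>T$, and $u$ is bounded on $\R^3\times(\lambda,T)$.

\section{Appendix}

The head pressure satisfies a drift-diffusion equation, so an upper bound for it can be obtained from an upper bound on a source term. With $\omega=\nabla\times u$ we have $\triangle P=|\omega|^2-|\nabla u|^2$, and the local energy equality becomes the classical identity
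\begin{equation}
\partial_tH+u\cdot\nabla H-\triangle H=\partial_tP-|\omega|^2.\label{Heq}
\end{equation}
Combined with Theorem \ref{smooththm}, this gives another scale invariant criterion.

\medskip\noindent{\bf Claim:} Let $u$ satisfy Assumption \ref{ass} with $T<\infty$, and let $g=(\partial_tP-|\omega|^2)_+$. If $g\in L^1((0,T);L^{3/2}(\R^3))$, then $u$ is bounded on $\R^3\times(0,T)$.

\medskip
To see this, multiply (\ref{Heq}) by $(H_++\delta)^{1/2}-\delta^{1/2}$ and integrate. The transport term vanishes. Letting $\delta\to0$ and using H\"older's inequality,
\[
\frac23\|H_+(t)\|_{L^{3/2}}^{3/2}+\frac89\int_0^t\big\|\nabla H_+^{3/4}\big\|_{L^2}^2\le\frac23\|H_+(0)\|_{L^{3/2}}^{3/2}+\int_0^t\|g\|_{L^{3/2}}\|H_+\|_{L^{3/2}}^{1/2}.
\]
Taking the supremum in time shows that both terms on the left are bounded uniformly for $t<T$. By Sobolev's inequality,
\[
H_+\in L^{3/2}\big((0,T);L^{9/2}(\R^3)\big).
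\]
The pair $(p,q)=(\frac32,\frac92)$ satisfies (\ref{pq}), so Theorem \ref{smooththm} applies.

\begin{thebibliography}{99}

\bibitem{BG} L.~C. Berselli and G.~P. Galdi. Regularity criteria involving the pressure for the weak solutions to the Navier-Stokes equations. {\em Proc. Amer. Math. Soc.}, 130:3585--3595, 2002.

\bibitem{BV} C.~Bjorland and A.~Vasseur. Weak in space, log in time improvement of the Lady{\v{z}}enskaja-Prodi-Serrin criteria. {\em J. Math. Fluid Mech.}, 13:259--269, 2011. arXiv:0912.2969.

\bibitem{CL} D.~Chae and J.~Lee. Regularity criterion in terms of pressure for the Navier-Stokes equations. {\em Nonlinear Anal.}, 46:727--735, 2001.

\bibitem{CW} D.~Chae and J.~Wolf. On the Serrin-type condition on one velocity component for the Navier-Stokes equations. arXiv:1911.02699.

\bibitem{CV} C.~H. Chan and A.~Vasseur. Log improvement of the Prodi-Serrin criteria for Navier-Stokes equations. {\em Methods Appl. Anal.}, 14:197--212, 2007.

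\bibitem{FJNZ} J.~Fan, S.~Jiang, G.~Nakamura, and Y.~Zhou. Logarithmically improved regularity criteria for the Navier-Stokes and MHD equations. {\em J. Math. Fluid Mech.}, 13:557--571, 2011.

\bibitem{FR} J.~Frehse and M.~R\r{u}\v{z}i\v{c}ka. On the regularity of the stationary Navier-Stokes equations. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 21:63--95, 1994.

\bibitem{Hedberg} L.~I. Hedberg. On certain convolution inequalities. {\em Proc. Amer. Math. Soc.}, 36:505--510, 1972.

\bibitem{JWW} X.~Ji, Y.~Wang, and W.~Wei. New regularity criteria based on pressure or gradient of velocity in Lorentz spaces for the 3D Navier-Stokes equations. {\em J. Math. Fluid Mech.}, 22, 2020.

\bibitem{Kato} T.~Kato. Strong solutions of the Navier-Stokes equation in Morrey spaces. {\em Bol. Soc. Brasil. Mat.}, 22:127--155, 1992.

\bibitem{Lad} O.~A. Lady{\v{z}}enskaja. Uniqueness and smoothness of generalized solutions of Navier-Stokes equations. {\em Zap. Nau\v{c}n. Sem. LOMI}, 5:169--185, 1967.

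\bibitem{Leray} J.~Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. {\em Acta Math.}, 63:193--248, 1934.

\bibitem{NN} J.~Ne\v{c}as and J.~Neustupa. New conditions for local regularity of a suitable weak solution to the Navier-Stokes equation. {\em J. Math. Fluid Mech.}, 4:237--256, 2002.

\bibitem{Prodi} G.~Prodi. Un teorema di unicit\`a per le equazioni di Navier-Stokes. {\em Ann. Mat. Pura Appl. (4)}, 48:173--182, 1959.

\bibitem{SS} G.~Seregin and V.~\v{S}ver\'ak. Navier-Stokes equations with lower bounds on the pressure. {\em Arch. Ration. Mech. Anal.}, 163:65--86, 2002.

\bibitem{Serrin} J.~Serrin. On the interior regularity of weak solutions of the Navier-Stokes equations. {\em Arch. Rational Mech. Anal.}, 9:187--195, 1962.

\bibitem{Suzuki} T.~Suzuki. Regularity criteria of weak solutions in terms of the pressure in Lorentz spaces to the Navier-Stokes equations. {\em J. Math. Fluid Mech.}, 14:653--660, 2012.

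\bibitem{WWZ} W.~Wang, D.~Wu, and Z.~Zhang. Scaling invariant Serrin criterion via one velocity component for the Navier-Stokes equations. arXiv:2005.11906.

\end{thebibliography}

\end{document}
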